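\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{properties}[theorem]{Properties}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problems}[theorem]{Problems}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title[From alephs to their indices]{Regular ultrafilters in ZFC:\\ from alephs to their indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Regularity of an ultrafilter can be brought down across infinitely many cardinals, with no hypothesis beyond ZFC. Our results include the following.

(a) If $\mu$ is not weakly inaccessible, then every $(\aleph_\lambda,\aleph_\mu)$-regular ultrafilter is $(\lambda,\mu)$-regular (Theorem \ref{index}). For example, $(\aleph_\omega,\aleph_{\omega_1})$-regularity implies $(\omega,\omega_1)$-regularity, and every uniform ultrafilter over $\aleph_{\omega_1+1}$ is $\omega_1$-decomposable.

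(b) Every uniform ultrafilter over the first weakly inaccessible cardinal is $(\omega,\nu)$-regular for all smaller $\nu$. The same holds for the first weakly $n$-Mahlo cardinal, for each $n<\omega$ (Theorem \ref{first}).

(c) If $\lambda$ is singular and $\mu$ is regular, then every $(\lambda^+,\mu)$-regular ultrafilter is $(\lambda,\mu)$-regular (Theorem \ref{conj}). This was conjectured by Lipparini. For singular $\mu$ it fails if there is a $2$-huge cardinal.

(d) Every uniform ultrafilter over $\aleph_n$ is either $(\omega,\aleph_n)$-regular or has a least function (Corollary \ref{alephn}).

Consequences are drawn for compactness of product spaces and of abstract logics (Corollary \ref{appl}).
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

How regular a uniform ultrafilter must be depends on the model of set theory. If there is no inner model with a measurable cardinal, then every uniform ultrafilter over $\mu$ is $(\omega,\nu)$-regular for all $\nu<\mu$ \cite{Do}. Large cardinals, on the other hand, yield very irregular ultrafilters over small cardinals \cite{BM,FMS,Fo,EH}. What remains true in all models is expressed by implications between regularity properties. These are collected and extended by Lipparini in \cite{Lp2}, which is our starting point.

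The basic implication lowers both parameters by one step: $(\lambda^+,\mu^+)$-regularity implies $(\lambda,\mu)$-regularity \cite{Lp1}. Thus every $(\aleph_n,\mu^{+n})$-regular ultrafilter is $(\omega,\mu)$-regular. There is a real obstacle at $\aleph_\omega$, since the ultrafilter of Ben-David and Magidor \cite{BM} is $(\aleph_\omega,\aleph_{\omega+1})$-regular and not even $(\omega_1,\omega_1)$-regular. To our knowledge, singular cardinals could so far be crossed only by ultrafilters which are indecomposable at their cofinalities \cite[Propositions 2.6 and 8.2]{Lp2}.

We show that arbitrary ultrafilters cross singular cardinals, once the second parameter is large enough. At the first weakly inaccessible cardinal the descent goes all the way to $\omega$, and we get the conclusion of Donder's theorem without its hypothesis on inner models.

The proofs measure, for each regular $\rho$, the least size $\delta(\rho)$ of a set in the ultrapower which contains a copy of $\rho$. The main point is Theorem \ref{mono}: these sizes can be represented by pointwise monotone functions. It follows that the ultrapower must have many cardinals below $\delta(\rho)$. Neither cardinal arithmetic nor pcf theory is used.

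We fix the terminology. Throughout, $D$ is an ultrafilter over a set $I$, and $\kappa,\lambda,\mu,\nu,\rho,\sigma,\theta$ are infinite cardinals. We write $\lambda^{+\alpha}$ for the $\alpha$-th successor of $\lambda$, and $S_\lambda(\mu)$ for the set of subsets of $\mu$ of size $<\lambda$.

$D$ is \emph{$(\lambda,\mu)$-regular} if there are $A_\alpha\in D$ $(\alpha<\mu)$ such that each $i\in I$ belongs to $A_\alpha$ for fewer than $\lambda$ indices $\alpha$. Equivalently, there is $f:I\to S_\lambda(\mu)$ such that $\{i\mid\alpha\in f(i)\}\in D$ for all $\alpha<\mu$. $D$ is \emph{$\mu$-decomposable} if its image under some function $I\to\mu$ is uniform over $\mu$.

A $\mu$-decomposable ultrafilter is both $(\mu,\mu)$-regular and $(\cf\mu,\cf\mu)$-regular. For regular $\mu$, $(\mu,\mu)$-regularity and $\mu$-decomposability coincide. Every $(\omega,\mu)$-regular ultrafilter is $\mu$-decomposable. For these facts see \cite[Section 1]{Lp2}.

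Let $M$ be the ultrapower of the universe modulo $D$, and let $d$ be the natural embedding. (A sufficiently large $V_\Theta$ would serve as well as the universe.) The elements of $M$ are called \emph{internal}. Membership, order, cardinality, cofinality and finiteness of internal objects are always those of $M$. We do not assume that $M$ is well founded. Thus a nonempty internal set of ordinals has a least element, but an external set of internal ordinals, such as $d[\mu]=\{d(\alpha)\mid\alpha<\mu\}$, may have no least upper bound.

\begin{definition}\label{large}
A \emph{cover} of $\mu$ is an internal set which contains $d(\alpha)$ for every $\alpha<\mu$. A cardinal $\tau$ of $M$, possibly finite, is \emph{$\mu$-large} if $\mu$ has a cover of cardinality $\leq\tau$. An internal set is $\mu$-large if its cardinality is.
\end{definition}

The following facts are elementary, and most of them are familiar in other forms. In particular, (vi) is the theorem of \cite{Lp1}, and (vii) is the argument of \cite[Lemma 1.1]{Do}.

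\begin{properties}\label{basic}
(i) If $(a_s)_{s\in A}$ is any family of internal objects, then there is an internal function $F$ on $d(A)$ such that $F(d(s))=a_s$ for all $s\in A$.

(ii) $D$ is $(\lambda,\mu)$-regular if and only if some $\tau<d(\lambda)$ is $\mu$-large.

(iii) $d(\mu)$ is $\mu$-large. Largeness persists if $\tau$ is increased or $\mu$ is decreased.

(iv) If the sets $A_\alpha$ $(\alpha<\mu)$ are pairwise disjoint and the internal set $Y$ meets every $d(A_\alpha)$, then $Y$ is $\mu$-large.

(v) Let $x_\beta$ $(\beta<\mu^+)$ be distinct elements of an internal set $X$ of infinite cardinality $\tau$. Then some internal $Y\subseteq X$ with $|Y|<\tau$ contains $\mu$ many of them.

(vi) If $\tau$ is infinite and $\mu^+$-large, then some $\tau'<\tau$ is $\mu$-large.

(vii) Let $\mu$ be singular and let $\varepsilon$ be an infinite regular cardinal of $M$. If every $\mu'<\mu$ has a cover of size $<\varepsilon$, then so has $\mu$.
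\end{properties}

\begin{proof}
For (i), let $f_s$ represent $a_s$ and let $F$ be represented by $i\mapsto(f_s(i))_{s\in A}$. Clause (ii) is \L o\'s's Theorem, and (iii) is clear. For (iv), let $\pi$ be the function with value $\alpha$ on $A_\alpha$. The image of $Y$ under $d(\pi)$ is a cover of $\mu$.

For (v), order $X$ internally in type $\tau$. Some $x_\beta$ has $\mu$ many of the given elements below it. Otherwise the $x_\beta$ with $\beta<\mu$ would be cofinal among the given elements, and there would be only $\mu$ of these in all. Let $Y$ be the set of predecessors of such an $x_\beta$. Clause (vi) follows by applying (v) to a cover of $\mu^+$, and then (iv) to singletons.

For (vii), let $(\mu_\alpha)_{\alpha<\cf\mu}$ be cofinal in $\mu$, and let $X\subseteq d(\cf\mu)$ be a cover of $\cf\mu$ of size $<\varepsilon$. By (i) there is an internal sequence $(C_x)$ such that each $C_{d(\alpha)}$ is a cover of $\mu_\alpha$ of size $<\varepsilon$. Then $\bigcup\{C_x\mid x\in X,\ |C_x|<\varepsilon\}$ is as required.
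\end{proof}

For regular $\rho$, a \emph{$\rho$-least function} for $D$ is a function $I\to\rho$ which represents the least upper bound of $d[\rho]$. When $I=\rho$ it is called simply a \emph{least function}. If $D$ is not $(\rho,\rho)$-regular, then $d[\rho]$ is cofinal in $d(\rho)$. So $d[\rho]$ has no least upper bound exactly when $D$ is $(\rho,\rho)$-regular and has no $\rho$-least function.

We shall use the following theorem of Kanamori \cite[Corollary 2.6]{Ka}, in the form given in \cite[Theorem 6.2]{Lp2}.

\begin{theorem}\label{kanamori}
If $\rho$ is regular and $d[\rho]$ has no least upper bound, then $D$ is $(\omega,\nu)$-regular for every $\nu<\rho$.
\end{theorem}

The complementary case is described by a result of Ketonen \cite[Theorem 1.4]{Ket}.

\begin{prop}\label{ketonen}
If $\rho$ is regular and $\xi$ is the least upper bound of $d[\rho]$, then $\xi$ is a limit ordinal and $\cf\xi$ is the least $\rho$-large cardinal.
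\end{prop}

\begin{proof}
Every ordinal below $\xi$ is below some $d(\alpha)$. Hence $\xi$ is a limit ordinal, and every cover of $\rho$ meets $\xi$ in a cofinal set. Conversely, let $C$ be internal and cofinal in $\xi$. For each $\alpha<\rho$ there is $\beta<\rho$ such that $C$ meets $[d(\alpha),d(\beta))$. Since $\rho$ is regular, we can choose $\rho$ pairwise disjoint intervals $[\alpha,\beta)$ of this kind. So $C$ is $\rho$-large by \ref{basic}(iv).
\end{proof}

\section{One step down.}\label{step}

For singular $\lambda$, Kanamori \cite[Corollary 2.4]{Ka} proved that every $(\lambda^+,\lambda^+)$-regular ultrafilter is $(\lambda,\lambda^+)$-regular. Lipparini conjectured that $(\lambda^+,\mu)$-regularity implies $(\lambda,\mu)$-regularity for every $\mu>\lambda$, possibly under a restriction on $\cf\mu$ \cite[Conjecture 2.16]{Lp2}. For regular $\mu$ he proved this unless the ultrafilter is $(\omega,\nu)$-regular for all $\nu<\mu$ \cite[Corollary 6.4]{Lp2}. The exception can be removed.

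\begin{theorem}\label{conj}
If $\lambda$ is singular and $\mu$ is regular, then every $(\lambda^+,\mu)$-regular ultrafilter is $(\lambda,\mu)$-regular.
\end{theorem}

The new ingredient is the next lemma. The idea of producing $\mu^+$ essentially different elements in a small set goes back to Benda and Ketonen \cite{BK} and to \cite{Ka}. Here we find such elements inside an arbitrary cover.

\begin{lemma}\label{nomin}
Suppose that $\mu$ is regular and $d[\mu]$ has no least upper bound. If $\tau$ is infinite and $\mu$-large, then some $\tau'<\tau$ is $\mu$-large.
\end{lemma}

\begin{proof}
Let $X\subseteq d(\mu)$ be a cover of $\mu$. We may suppose that $|X|=\tau$. Fix unbounded sets $A_\beta\subseteq\mu$ $(\beta<\mu^+)$ with pairwise bounded intersections.

For each $\beta$, the internal set $X\cap d(A_\beta)$ has an element $x_\beta$ above all of $d[\mu]$. Indeed, it contains $d(\alpha)$ for unboundedly many $\alpha<\mu$, so otherwise its supremum would be the least upper bound of $d[\mu]$. The $x_\beta$ are distinct, because the $A_\beta$ have bounded intersections.

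By \ref{basic}(v), there are an internal $Y$ with $|Y|<\tau$ and distinct $\beta_\eta$ $(\eta<\mu)$ such that $x_{\beta_\eta}\in Y$. The sets
\[
B_\eta=A_{\beta_\eta}\setminus\bigcup_{\zeta<\eta}A_{\beta_\zeta}\qquad(\eta<\mu)
\]
are pairwise disjoint. Since $\mu$ is regular, $B_\eta$ differs from $A_{\beta_\eta}$ by a bounded set, so $x_{\beta_\eta}\in d(B_\eta)$. By \ref{basic}(iv), $Y$ is $\mu$-large.
\end{proof}

\begin{proof}[Proof of \ref{conj}]
By hypothesis, $d(\lambda)$ is $\mu$-large. We need a smaller $\mu$-large cardinal. If $d[\mu]$ has no least upper bound, Lemma \ref{nomin} provides one. Otherwise the least $\mu$-large cardinal is regular in $M$, by Proposition \ref{ketonen}, so it is not $d(\lambda)$.
\end{proof}

In particular, the counterexample asked for in \cite[Problem 5.6]{Lp2} does not exist.

Problem 6.6 of \cite{Lp2} asks whether the conclusion of Theorem \ref{kanamori} can be improved to $(\omega,\rho)$-regularity. This holds for $\rho=\aleph_1$ by \cite{BK,Ka}. We obtain it for all $\aleph_n$.

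\begin{cor}\label{alephn}
Suppose that $\mu$ is regular, and that $D$ is $(\mu,\mu)$-regular and has no $\mu$-least function. Then, for every $\lambda$, if $D$ is $(\lambda^+,\mu)$-regular then $D$ is $(\lambda,\mu)$-regular. In particular, if $\mu<\aleph_\omega$ then $D$ is $(\omega,\mu)$-regular.
\end{cor}

\begin{proof}
Apply Lemma \ref{nomin} to $\tau=d(\lambda)$. For the last statement, start from $(\mu,\mu)$-regularity and repeat finitely many times.
\end{proof}

\begin{remark}\label{huge}
The regularity of $\mu$ is needed in Theorem \ref{conj}. We adapt an example of Ketonen (see \cite[Remark 5.5]{Lp2}). Let $j:V\to N$ witness that $\kappa$ is $2$-huge, let $\lambda$ be singular with $\kappa<\lambda<j(\kappa)$, and put $\mu=j(\lambda)$. Then $\mu$ is a singular cardinal, and $j[\mu]$ belongs to $N$ and has size $j(\lambda)$ there. Hence
\[
D=\{A\subseteq S_{\lambda^+}(\mu)\mid j[\mu]\in j(A)\}
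\]
is a $\kappa$-complete $(\lambda^+,\mu)$-regular ultrafilter. If $f$ witnessed its $(\lambda,\mu)$-regularity, then $j(f)(j[\mu])$ would be a superset of $j[\mu]$ of size $<\mu$, which is absurd.

For $\lambda=\kappa^{+\kappa}$ we have $\cf\mu\neq\cf\lambda$, so this restriction does not save the conjecture. For $\lambda=\kappa^{+\omega}$, $D$ is neither $(\cf\lambda,\cf\lambda)$-regular nor $\lambda$-decomposable. Thus Conjectures 2.5 and 2.12 of \cite{Lp2} also fail as stated, and the hypothesis on cofinalities in \cite[Theorem 2.2]{Lp2} cannot be dropped.
\end{remark}

\section{Least covers.}\label{covers}

In this section we assume that $D$ is not $(\omega,\nu)$-regular, for some fixed $\nu$.

\begin{prop}\label{delta}
For every regular $\rho>\nu$ there is a least $\rho$-large cardinal $\delta(\rho)$. It is infinite and regular in $M$, and $\delta(\rho)\leq d(\rho)$. If $\rho<\rho'$ are regular, then $\delta(\rho)<\delta(\rho')$.
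\end{prop}

\begin{proof}
Use Theorem \ref{kanamori}, Proposition \ref{ketonen} and \ref{basic}(iii). For the last statement, $\delta(\rho')$ is $\rho^+$-large, so by \ref{basic}(vi) some smaller cardinal is $\rho$-large.
\end{proof}

By itself, a long increasing sequence in an ultrapower implies little regularity. For example, if $D$ is nonprincipal over $\omega$, then an internally finite set contains an increasing $\omega_1$-sequence, although $D$ is not $(\omega,\omega_1)$-regular. The reason is that such a sequence has no monotone internal extension. The cardinals $\delta(\rho)$ always have one.

\begin{theorem}\label{mono}
Let $(\rho_\gamma)_{\gamma<\mu}$ be a strictly increasing sequence of regular cardinals, all larger than $\mu$ and $\nu$. Then there is an internal nondecreasing function $m$ from $d(\mu)$ to the cardinals of $M$ such that
\[
m(d(\gamma))=\delta(\rho_\gamma)\qquad\text{for all }\gamma<\mu .
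\]
\end{theorem}

\begin{proof}
Write $\delta_\gamma=\delta(\rho_\gamma)$. Since $\delta_0$ is $\mu^+$-large, \ref{basic}(vi) gives a cover $X\subseteq d(\mu)$ of $\mu$ with $|X|<\delta_0$. By \ref{basic}(i), there is an internal sequence of sets $(C_x)_{x\in d(\mu)}$ such that each $C_{d(\gamma)}$ is a cover of $\rho_\gamma$ of cardinality $\delta_\gamma$.

We have no information about $C_x$ for $x\notin d[\mu]$. Our aim is to shrink $X$ so as to discard those $x$ for which $C_x$ is too small. For $\gamma<\mu$, consider the internal set
\[
Y_\gamma=\{(x,y)\mid x\in X,\ x\geq d(\gamma),\ |C_x|<\delta_\gamma,\ y\in C_x\}.
\]
Since $\delta_\gamma$ is regular in $M$ and $|X|<\delta_\gamma$, we have $|Y_\gamma|<\delta_\gamma$. So $Y_\gamma$ is not $\rho_\gamma$-large.

Let $P=\prod_{\beta<\mu}\rho_\beta$, ordered pointwise. We identify functions with their graphs.

\smallskip
\emph{Claim. For each $\gamma<\mu$ there is $f_\gamma\in P$ such that $Y_\gamma\cap d(f)=\emptyset$ whenever $f\in P$ and $f\geq f_\gamma$.}
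\smallskip

Suppose not. Then we can choose $g_\zeta\in P$, by recursion on $\zeta<\rho_\gamma$, so that $Y_\gamma\cap d(g_\zeta)\neq\emptyset$ and
\[
g_\zeta(\beta)>g_\eta(\beta)\qquad\text{whenever }\eta<\zeta\text{ and }\gamma\leq\beta<\mu .
\]
The recursion does not stop, because $\rho_\beta$ is regular and $\rho_\beta\geq\rho_\gamma$ for $\beta\geq\gamma$. The restrictions of the $g_\zeta$ to $[\gamma,\mu)$ are $\rho_\gamma$ pairwise disjoint sets. All first coordinates of elements of $Y_\gamma$ are $\geq d(\gamma)$, so $Y_\gamma$ meets the image under $d$ of each of these restrictions. By \ref{basic}(iv), $Y_\gamma$ is $\rho_\gamma$-large. This contradiction proves the Claim.

\smallskip
Let $f$ be the pointwise supremum of the $f_\gamma$. Since $\mu<\rho_0$, we have $f\in P$. Put
\[
X'=\{x\in X\mid d(f)(x)\in C_x\}.
\]
Every $d(\gamma)$ belongs to $X'$, because $C_{d(\gamma)}$ is a cover of $\rho_\gamma$. Moreover,
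\[
x\in X'\text{ and }x\geq d(\gamma)\quad\text{imply}\quad|C_x|\geq\delta_\gamma,
\]
since otherwise $(x,d(f)(x))$ would belong to $Y_\gamma\cap d(f)$. Finally, let $\sigma=\sup_{\gamma<\mu}\rho_\gamma$ and define in $M$
\[
m(x)=\min\bigl(\{|C_y|\mid y\in X',\ y\geq x\}\cup\{d(\sigma)\}\bigr).
\]
This function is nondecreasing, and $m(d(\gamma))=|C_{d(\gamma)}|=\delta_\gamma$.
\end{proof}

\begin{cor}\label{count}
Let $(\rho_\gamma)_{\gamma<\mu}$ be as in Theorem \ref{mono}. If an internal set $S$ meets the interval $[\delta(\rho_\gamma),\delta(\rho_{\gamma+1}))$ for every $\gamma<\mu$, then $S$ is $\mu$-large.
\end{cor}

\begin{proof}
The intervals $[m(x),m(x+1))$, for $x\in d(\mu)$, are pairwise disjoint. So the internal set of those $x$ for which $S$ meets $[m(x),m(x+1))$ has cardinality $\leq|S|$. This set is a cover of $\mu$.
\end{proof}

\section{Down from alephs.}\label{alephs}

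By iterating \ref{basic}(vi), one sees that every $(\kappa^{+n},\nu^{+n})$-regular ultrafilter is $(\kappa,\nu)$-regular. Here is the version with infinite exponents.

\begin{theorem}\label{general}
If $\mu\leq\nu$, then every $(\kappa^{+\lambda},\nu^{+\mu})$-regular ultrafilter is either $(\kappa,\nu)$-regular or $(\lambda,\mu)$-regular.
\end{theorem}

\begin{proof}
Suppose that $D$ is $(\kappa^{+\lambda},\nu^{+\mu})$-regular and not $(\kappa,\nu)$-regular. Then $D$ is not $(\omega,\nu)$-regular, so Section \ref{covers} applies. Choose a $\nu^{+\mu}$-large cardinal $\tau<d(\kappa^{+\lambda})$, and let $S$ be the internal set of all cardinals in $[d(\kappa),\tau]$. In $M$ we have $\tau=d(\kappa)^{+a}$ for some $a<d(\lambda)$. Therefore $|S|=|a+1|<d(\lambda)$.

For $\gamma<\mu$ put $\rho_\gamma=\nu^{+\gamma+1}$. Then $\delta(\rho_\gamma)\leq\tau$, since $\tau$ is $\rho_\gamma$-large. Also $\delta(\rho_\gamma)\geq d(\kappa)$, since $\delta(\rho_\gamma)$ is $\nu$-large. So $S$ contains every $\delta(\rho_\gamma)$. By Corollary \ref{count}, $S$ is $\mu$-large, and thus $D$ is $(\lambda,\mu)$-regular.
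\end{proof}

\begin{theorem}\label{index}
If $\mu$ is not weakly inaccessible, then every $(\aleph_\lambda,\aleph_\mu)$-regular ultrafilter is $(\lambda,\mu)$-regular.
\end{theorem}

\begin{proof}
Let $D$ be $(\aleph_\lambda,\aleph_\mu)$-regular. If $\mu<\aleph_\mu$, then $\mu=\aleph_\alpha$ with $\alpha<\mu$, so $\mu^{+\mu}=\aleph_{\alpha+\mu}=\aleph_\mu$. Apply Theorem \ref{general} with $\kappa=\omega$ and $\nu=\mu$. Both alternatives imply $(\lambda,\mu)$-regularity.

Now let $\mu=\aleph_\mu$. By hypothesis, $\mu$ is singular. If $D$ is $(\omega,\nu)$-regular for all $\nu<\mu$, then $D$ is $(\omega,\mu)$-regular by \ref{basic}(vii), and we are done. So fix $\nu<\mu$ such that $D$ is not $(\omega,\nu)$-regular.

Choose a $\mu$-large $\tau<d(\aleph_\lambda)$, and let $S$ be the internal set of all infinite cardinals $\leq\tau$. As before, $|S|<d(\lambda)$. If $\nu\leq\theta<\mu$, then $\theta^{+\theta}<\mu$, so $S$ contains $\delta(\theta^{+\gamma+1})$ for all $\gamma<\theta$. By Corollary \ref{count}, $S$ is $\theta$-large. In particular $S$ is $\nu$-large, and hence infinite. By \ref{basic}(vii) with $\varepsilon=|S|^+$, $S$ is $\mu$-large.
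\end{proof}

The restriction on $\mu$ is necessary: see Remark \ref{sharp}. For weakly inaccessible $\mu$, Theorem \ref{general} still shows that $(\aleph_\lambda,\mu^{+\mu})$-regularity implies $(\lambda,\mu)$-regularity.

\begin{cor}\label{succ}
If $\mu$ is regular, then every uniform ultrafilter over $\aleph_{\mu+1}$ is $\mu$-decomposable.
\end{cor}

\begin{proof}
By \ref{basic}(vi), such an ultrafilter is $(\aleph_\mu,\aleph_\mu)$-regular. If $\mu$ is weakly inaccessible, then $\aleph_\mu=\mu$. Otherwise apply Theorem \ref{index} with $\lambda=\mu$.
\end{proof}

Corollary \ref{succ} is reminiscent of the theorem of Magidor and Shelah \cite{MS} which lifts almost free nonfree groups from a regular $\mu$ to $\aleph_{\mu+1}$. Their proof rests on scales.

For singular $\sigma$, the classical theorem of \cite{CC,KP} says that a uniform ultrafilter over $\sigma^+$ is either $\cf\sigma$-decomposable or $(\lambda,\sigma^+)$-regular for some $\lambda<\sigma$. The first alternative can fail above a strongly compact cardinal; compare \cite[Remark 2.4 and Problem 2.8]{Lp2}. Corollary \ref{succ} shows that it cannot fail at $\aleph_{\omega_1}$. The same is true somewhat higher up.

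\begin{theorem}\label{cof}
Suppose that $\sigma$ is singular, and that only finitely many cardinals below $\sigma$ have the same cofinality as $\sigma$. Then every $(\sigma,\sigma)$-regular ultrafilter is $(\cf\sigma,\cf\sigma)$-regular.
\end{theorem}

\begin{proof}
Suppose that $\sigma$ is the least counterexample, as witnessed by $D$. Let $\theta=\cf\sigma$, and let $T$ be the finite set of cardinals below $\sigma$ of cofinality $\theta$. Since $D$ is not $(\theta,\theta)$-regular, $d[\theta]$ is cofinal in $d(\theta)$, and Section \ref{covers} applies with $\nu=\theta$.

Choose increasing regular cardinals $\rho_\gamma<\sigma$ $(\gamma<\theta)$, cofinal in $\sigma$, with $\rho_0>\max T$. Let $m$ be given by Theorem \ref{mono}, and let $s$ be the supremum of its range. Since $m$ is nondecreasing and not eventually constant, $s$ is a cardinal of $M$ of cofinality $d(\theta)$. Every value of $m$ is bounded by some $\delta(\rho_\gamma)$, and there is a $\sigma$-large $\tau<d(\sigma)$. Hence $s\leq\tau<d(\sigma)$.

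It follows that $s\in d(T)$, so $s=d(\sigma')$ for some $\sigma'\in T$. Now $\delta(\rho_0)<d(\sigma')$, and $\delta(\rho_0)$ is $\sigma'$-large. Thus $D$ is $(\sigma',\sigma')$-regular. If $\sigma'=\theta$, this contradicts the choice of $D$. Otherwise it contradicts the minimality of $\sigma$.
\end{proof}

\begin{cor}\label{small}
Let $\sigma<\aleph_{\omega_1\cdot\omega+\omega_1}$ be singular. Then every $(\sigma,\sigma)$-regular ultrafilter is $\cf\sigma$-decomposable, and every uniform ultrafilter over $\sigma^+$ is both $\cf\sigma$-decomposable and $\sigma$-decomposable.
\end{cor}

\begin{proof}
If $\cf\sigma>\omega$, then $\sigma=\aleph_{\omega_1\cdot n}$ for some $n<\omega$, and Theorem \ref{cof} applies. Let $\cf\sigma=\omega$. As there is no measurable cardinal $\leq\sigma$, a countably complete ultrafilter is $\sigma^+$-complete, and hence not $(\sigma,\sigma)$-regular. This proves the first statement.

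The second follows from \ref{basic}(vi) and a theorem of Usuba \cite[Theorem 1.4]{Us}: for singular $\sigma$, an ultrafilter which is $\sigma^+$-decomposable and $\cf\sigma$-decomposable is $\sigma$-decomposable.
\end{proof}

\section{Below inaccessibles.}\label{inacc}

We call a cardinal \emph{weakly $0$-Mahlo} if it is weakly inaccessible, and \emph{weakly $(n+1)$-Mahlo} if in addition the weakly $n$-Mahlo cardinals below it form a stationary set.

Let $\mu$ be weakly inaccessible and, for some $n<\omega$, not weakly $n$-Mahlo. It is known that a $(\mu,\mu)$-regular ultrafilter is either $(\lambda,\mu)$-regular for some $\lambda<\mu$, or $(\lambda,\lambda)$-regular for all $\lambda<\mu$ (\cite{CC,Pr}; see \cite[Theorem 2.19]{Lp2}). The first alternative gives no information about small cardinals. For instance, the first weakly inaccessible above a strongly compact $\kappa$ carries a $\kappa$-complete uniform ultrafilter. For the least cardinal of each degree there is a much stronger conclusion.

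\begin{theorem}\label{first}
Let $n<\omega$ and let $\mu$ be the least weakly $n$-Mahlo cardinal. Then every $(\mu,\mu)$-regular ultrafilter is $(\omega,\nu)$-regular for all $\nu<\mu$.

In particular, every uniform ultrafilter $D$ over $\mu$ is $\nu$-decomposable for all infinite $\nu\leq\mu$, and $|\prod_D\omega|\geq2^{<\mu}$.
\end{theorem}

We shall show that the cardinals $\delta(\rho)$, for $\rho<\mu$, have a supremum in $M$ which inherits the largeness of $\mu$. Until the end of the proof of Theorem \ref{sup}, suppose that $D$ is not $(\omega,\nu)$-regular and that $\sigma$ is a limit cardinal with $\cf\sigma>\nu$. Let $R$ be the set of regular cardinals strictly between $\nu$ and $\sigma$. Call an ordinal of $M$ \emph{low} if it is below $\delta(\rho)$ for some $\rho\in R$. The remaining ordinals are the upper bounds of $\{\delta(\rho)\mid\rho\in R\}$; one of them is $d(\sigma)$.

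\begin{lemma}\label{bounded}
Let $\theta\leq\cf\sigma$ and $\theta<\sigma$. If $Y$ is an internal set of ordinals which is not $\theta$-large, then there is $\rho\in R$ such that all low elements of $Y$ are below $\delta(\rho)$.
\end{lemma}

\begin{proof}
Otherwise, for each $\rho\in R$ there is $\rho'\in R$ such that $Y$ meets $[\delta(\rho),\delta(\rho'))$. Since $\theta\leq\cf\sigma$, we can choose increasing $\rho_\gamma\in R$ $(\gamma<\theta)$, with $\rho_0>\theta$, such that $Y$ meets each $[\delta(\rho_\gamma),\delta(\rho_{\gamma+1}))$. This contradicts Corollary \ref{count}.
\end{proof}

\begin{theorem}\label{sup}
The set $\{\delta(\rho)\mid\rho\in R\}$ has a least upper bound $\delta^*(\sigma)$, which is an uncountable limit cardinal of $M$. Moreover:

(a) if $\sigma=\aleph_\sigma$, then $\delta^*(\sigma)$ is a fixed point of the aleph function in $M$;

(b) if $n<\omega$ and $\sigma$ is weakly $n$-Mahlo, then $\delta^*(\sigma)$ is weakly $n$-Mahlo in $M$.
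\end{theorem}

\begin{proof}
The existence proof follows the pattern of Kanamori's proof of Theorem \ref{kanamori} and of Shelah's construction of least upper bounds \cite[Chapter II]{Sh}. Lemma \ref{bounded} takes the place of the usual bound on the size of $I$.

Suppose that there is no least upper bound. By \ref{basic}(vi), there is a cover $X\subseteq d(\nu)$ of $\nu$ with $|X|<\delta(\nu^+)$. Let $X$ be represented by a function $x$ whose values are subsets of $\nu$. By recursion on $\zeta<\nu$, we choose $\rho_\zeta\in R$ and a function $g_\zeta$ which represents an upper bound.

At stage $\zeta$, put
\[
S_\zeta(i)=\{g_\eta(i)\mid\eta\in x(i)\cap\zeta\},
\]
and let $Y_\zeta$ be the internal set represented by $S_\zeta$. Then $|Y_\zeta|\leq|X|$, so $Y_\zeta$ is not $\nu^+$-large. By Lemma \ref{bounded}, there is $\rho_\zeta\in R$ such that the internal set $Y_\zeta\setminus\delta(\rho_\zeta)$ consists of upper bounds. This set is empty or has a least element. So there is an upper bound smaller than all its elements, and we let $g_\zeta$ represent one.

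Since $\cf\sigma>\nu$, some $\rho\in R$ is larger than all the $\rho_\zeta$. Let $h$ represent $\delta(\rho)$. For every $\zeta<\nu$, the set
\[
A_\zeta=\{i\mid\zeta\in x(i),\ h(i)\leq g_\zeta(i),\ S_\zeta(i)\cap[h(i),g_\zeta(i)]=\emptyset\}
\]
belongs to $D$. If $\eta<\zeta$ and $i\in A_\eta\cap A_\zeta$, then $g_\eta(i)\in S_\zeta(i)$ and $g_\eta(i)\geq h(i)$, whence $g_\eta(i)>g_\zeta(i)$. Therefore each $i$ belongs to only finitely many $A_\zeta$. So $D$ is $(\omega,\nu)$-regular, contrary to our assumption.

Thus $\delta^*(\sigma)$ exists. As the least upper bound of a set of infinite cardinals with no largest element, it is an uncountable limit cardinal.

(a) Let $S$ be the internal set of infinite cardinals below $\delta^*(\sigma)$. If $\theta\in R$, then $\theta^{+\theta}<\sigma$, so $S$ contains $\delta(\theta^{+\gamma+1})$ for all $\gamma<\theta$. By Corollary \ref{count}, $S$ is $\theta$-large, that is, $|S|\geq\delta(\theta)$. Hence $|S|\geq\delta^*(\sigma)$, as required.

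(b) We argue by induction on $n$, for all $\sigma$ simultaneously. Let $\sigma$ be weakly inaccessible. If $\delta^*(\sigma)$ were singular, it would have a cofinal internal subset $Y$ with $|Y|<\delta(\theta)$ for some $\theta\in R$. All elements of $Y$ are low, so Lemma \ref{bounded} would bound $Y$ below $\delta^*(\sigma)$. This proves the case $n=0$.

Now let $\sigma$ be weakly $(n+1)$-Mahlo, and let $E$ be an internal closed unbounded subset of $\delta^*(\sigma)$. For each $\rho\in R$ choose $\rho'\in R$ such that $E$ meets $[\delta(\rho),\delta(\rho'))$. There is a weakly $n$-Mahlo $\sigma'\in R$ such that $R\cap\sigma'$ is closed under $\rho\mapsto\rho'$. Then $E$ is unbounded in $\delta^*(\sigma')$, and
\[
\delta^*(\sigma')\leq\delta(\sigma')<\delta^*(\sigma).
\]
So $\delta^*(\sigma')\in E$. By the inductive hypothesis, $\delta^*(\sigma')$ is weakly $n$-Mahlo in $M$.
\end{proof}

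\begin{cor}\label{descent}
Suppose that $\kappa<\lambda$ and that one of the following holds.

(a) $\sigma=\aleph_\sigma$, $\cf\sigma>\nu$, and the aleph function has no fixed point strictly between $\kappa$ and $\lambda$.

(b) For some $n<\omega$, $\sigma>\nu$ is weakly $n$-Mahlo, and there is no weakly $n$-Mahlo cardinal strictly between $\kappa$ and $\lambda$.

Then every $(\lambda,\sigma)$-regular ultrafilter is $(\kappa,\nu)$-regular.
\end{cor}

\begin{proof}
Let $\tau<d(\lambda)$ be $\sigma$-large. If $D$ is not $(\kappa,\nu)$-regular, then
\[
d(\kappa)\leq\delta(\nu^+)<\delta^*(\sigma)\leq\tau<d(\lambda).
\]
By Theorem \ref{sup} and \L o\'s's Theorem, this contradicts the hypothesis on the cardinals between $\kappa$ and $\lambda$.
\end{proof}

\begin{proof}[Proof of \ref{first}]
Apply Corollary \ref{descent}(b) with $\kappa=\omega$ and $\lambda=\sigma=\mu$. For the last statement, recall that $(\omega,\nu)$-regularity implies both $\nu$-decomposability and $|\prod_D\omega|\geq2^\nu$ \cite[Remark 1.5(b) and Proposition 1.4]{Lp2}.
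\end{proof}

\begin{remark}\label{sharp}
The first statement of Theorem \ref{first} does not extend to $\nu=\mu$. Starting from an almost huge cardinal $\kappa$ and a regular $\mu\geq\kappa$ below its target, Eskew \cite{Es} obtains a model in which $\kappa=\omega_1$ and there is a normal, fine, countably complete ideal $J$ on $Z=S_{\omega_1}(\mu)$ whose quotient has a dense set $\{B_\beta\mid\beta<\mu\}$. The cardinals and cofinalities from $\kappa$ to $\mu$ are preserved. So $\mu$ can be made the first weakly inaccessible cardinal.

An argument of Huberich \cite{Hu} now gives an irregular ultrafilter. Let $f:Z\to S_\omega(\mu)$ satisfy $f(z)\subseteq z$ for all $z$. By normality and countable completeness, each $B_\beta$ contains, modulo $J$, some $B_{\beta'}$ on which $f$ is constant modulo $J$. Choose a nonzero $\alpha_f<\mu$ closed under $\beta\mapsto\beta'$, and including the constant values obtained for $\beta<\alpha_f$. Any finitely many of the sets $Z_f=\{z\mid f(z)\subseteq\alpha_f\}$ have $J$-positive intersection: start with $B_0$ and treat the functions in order of increasing $\alpha_f$.

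An ultrafilter containing the dual of $J$ and all the $Z_f$ is $(\omega_1,\mu)$-regular by fineness. It is not $(\omega,\mu)$-regular, since a witness $f$ could be replaced by $z\mapsto f(z)\cap z$. As $\mu=\aleph_\mu$, this ultrafilter is $(\aleph_\omega,\aleph_\mu)$-regular. Hence the restriction on $\mu$ in Theorem \ref{index} is also necessary.
\end{remark}

\section{Applications and further remarks.}\label{further}

A topological space is \emph{$[\lambda,\mu]$-compact} if each open cover by at most $\mu$ sets has a subcover of size $<\lambda$. It is \emph{finally $\lambda$-compact} if this holds for all $\mu$. By a theorem of Caicedo \cite{Ca}, all powers of a space $X$ are $[\lambda,\mu]$-compact if and only if $X$ is $D$-compact for some $(\lambda,\mu)$-regular $D$.

For logics we use the terminology of \cite[Section 4]{Lp2}, where the two parameters are written in the opposite order. By a theorem of Makowsky and Shelah \cite{Ma}, a logic is $[\mu,\lambda]$-compact if and only if some $(\lambda,\mu)$-regular ultrafilter is related to it.

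\begin{cor}\label{appl}
(a) Suppose that $\mu$ is not weakly inaccessible. If all powers of a space are $[\aleph_\lambda,\aleph_\mu]$-compact, then they are all $[\lambda,\mu]$-compact. Every $[\aleph_\mu,\aleph_\lambda]$-compact logic is $[\mu,\lambda]$-compact.

(b) The least $\lambda$ such that all powers of a given space are finally $\lambda$-compact, if it exists, is either $\omega$ or a limit of fixed points of the aleph function. The same holds for the least $\lambda$ such that a given logic is $[\mu,\lambda]$-compact for all $\mu$.

In particular, a space is compact if all its powers are finally $\aleph_\omega$-compact, and a logic is fully compact if it is $[\mu,\aleph_\omega]$-compact for all $\mu$.
\end{cor}

\begin{proof}
Clause (a) follows from Theorem \ref{index} and the two characterizations above. For (b), let $\mathcal K$ be the class of those $D$ for which the space is $D$-compact, or which are related to the logic. Then $\lambda$ is least such that $\mathcal K$ has a $(\lambda,\mu)$-regular member for every $\mu$.

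Let $\omega\leq\kappa<\lambda$, and choose $\nu$ such that no member of $\mathcal K$ is $(\kappa,\nu)$-regular. Let $\sigma$ be a fixed point of the aleph function of cofinality $\nu^+$. Since $\mathcal K$ has a $(\lambda,\sigma)$-regular member, Corollary \ref{descent}(a) yields a fixed point strictly between $\kappa$ and $\lambda$.
\end{proof}

\begin{remark}
Theorem \ref{index} has no analogue for the beth function. Let $\kappa$ be strongly compact and add $\kappa$ Cohen reals; compare \cite[Section 3]{Lp2}. For any $\mu\geq\kappa$, extend a $\kappa$-complete $(\kappa,\mu)$-regular ultrafilter of the ground model to an ultrafilter $D$. By the countable chain condition, each function $I\to\omega_1$ is dominated by one from the ground model, and hence is bounded modulo $D$. So $D$ is $(2^\omega,\mu)$-regular and not $(\omega_1,\omega_1)$-regular. For large $\mu$, it is $(\beth_\omega,\beth_{\omega_1})$-regular and not $(\omega,\omega_1)$-regular.
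\end{remark}

The model of \cite{BM} shows that $\aleph_{\omega+1}$ cannot replace $\aleph_{\omega_1}$ in the implication from $(\aleph_\omega,\aleph_{\omega_1})$-regularity to $(\omega,\omega_1)$-regularity. We have not proved that the cardinal bounds in Section \ref{alephs} are optimal in general. Two test cases are the following.

\begin{problems}
(a) Is it consistent that some uniform ultrafilter over $\aleph_{\omega_1\cdot\omega+\omega_1+1}$ is not $\omega_1$-decomposable? A positive answer would make the bound in Corollary \ref{small} exact.

(b) Is it consistent that some $(\aleph_\omega,\aleph_{\omega_1})$-regular ultrafilter is not $(\omega,\omega_2)$-regular?
\end{problems}

\end{document}
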